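\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pd}{\partial}
\newcommand{\C}{C_\infty}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\power}[2]{{#1 [[ #2 ]]}}

\begin{document}

\title[Bol's identity and $v$-adic modular forms]{Theta operators, Bol's identity, \\ and $v$-adic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


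\begin{abstract}
We give a short proof of the theorem of Papanikolas and Zeng that hyperderivatives of $v$-adic Drinfeld modular forms are again $v$-adic modular forms, with denominators bounded by a Carlitz factorial.  The approximating modular forms are given by one closed formula, which combines Bol's identity in characteristic $p$ with the Eisenstein series of weight $q^n-1$.  No Hecke operators, $v$-adic families, or quasi-modular forms are needed.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

A basic result of Serre~\cite{Serre73} is that the operator $\vartheta = \bq\, d/d\bq$ acts on $p$-adic modular forms and raises weights by~$2$.  The failure of $\vartheta f$ to be modular is measured by the Eisenstein series $E_2$, and Serre's argument consists in showing that $E_2$ is itself a $p$-adic modular form.

Now let $A = \FF_q[\theta]$, and let $v$ be a finite place of its fraction field.  Goss~\cite{Goss14} and Vincent~\cite{Vincent14} carried Serre's definition over to Drinfeld modular forms for $\GL_2(A)$, obtaining spaces $\cM_s^m$ of $v$-adic forms of weight $s$ and type $m$, with integral submodules $\cM_s^m(A_v)$.  The iterates of $\vartheta$ are replaced here by normalized hyperdifferential operators $\Theta^r$ (see \S\ref{S:functions} and \S\ref{S:vadic} for definitions).  Papanikolas and Zeng~\cite[Thms.~6.1, 7.4]{PZ17} proved that for every $r \geqslant 0$,
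\begin{equation} \label{E:main}
  \Theta^r : \cM_s^m \to \cM_{s+2r}^{m+r}, \qquad
  \Pi_r \Theta^r : \cM_s^m(A_v) \to \cM_{s+2r}^{m+r}(A_v),
\end{equation}
where $\Pi_r$ is the Carlitz factorial.

Their proof, which is the only one we know in the literature, follows Serre's plan.  It starts from Petrov's modular forms with $A$-expansions~\cite{Petrov13} and their $v$-adic interpolation by Goss~\cite{Goss14}.  It then shows that the Hecke operators $U$ and $V$ at $v$ act on $v$-adic forms, and deduces that Gekeler's false Eisenstein series $E$ is $v$-adic.  It concludes by induction on $r$, using the theorem of Bosser and Pellarin~\cite[Thm.~4.1]{BP09} that higher Serre operators preserve modularity.

In this paper we prove \eqref{E:main} without any of these steps.  Let $g_n$ be the Eisenstein series of weight $q^n-1$ with constant term~$1$, and let $f$ be a modular form of weight $k$ with coefficients in $A$.  For $r \geqslant 1$ and $n$ large we show (Proposition~\ref{P:approx}) that
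\begin{equation} \label{E:introformula}
  F_n(f) = g_n^{\,q^n-k-r+1}\, \Theta^r \bigl( g_n^{\,k+r-1} f \bigr)
\end{equation}
is a modular form of weight $k+2r+q^n(q^n-1)$, and that it tends $v$-adically to $\Theta^r(f)$ as $n$ grows through multiples of $\deg v$.  Modularity holds because $g_n^{k+r-1}f$ has weight $\equiv 1-r \pmod{q^n}$, and in such weights $\Theta^r$ preserves modularity (Lemma~\ref{L:Bol}).  Convergence holds because $g_n^{q^n} \to 1$, while $\Theta^j(g_n) \to 0$ for each $j \geqslant 1$ (Lemma~\ref{L:gn}).  From this \eqref{E:main} follows directly (Theorem~\ref{T:main}).  We also recover the formulas of~\cite{PZ17} for hyperderivatives in terms of Goss polynomials (Theorem~\ref{T:Gossdiffs}) and the $v$-adic modularity of~$E$ (Corollary~\ref{C:E}).

The two lemmas just mentioned are known, and our contribution is to combine them in~\eqref{E:introformula}.  The first is a characteristic $p$ version of Bol's identity~\cite{Bol49}.  It is a case of a transformation law of Bosser and Pellarin~\cite[Lem.~3.4]{BP08}, and it has been used by Petrov~\cite[\S 3]{Petrov15} and studied by B\"ockle, Gr\"af, and Perkins~\cite{BGP21}.  In the second, the congruence for $g_n$ is due to Gekeler~\cite[\S 6]{Gekeler88}, and the derivatives of $g_n$ were determined by Bosser and Pellarin~\cite[\S 2.1]{BP09} and Pellarin~\cite[\S 1]{Pellarin11}.  The nearest classical precedent we know is the work of B\"ocherer and Nagaoka~\cite{BN14}, who treat theta operators on $p$-adic Siegel modular forms by means of Rankin--Cohen brackets, auxiliary forms congruent to~$1$ modulo~$p$, and a theorem on forms of $p$-power level.

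We include proofs of all the lemmas.  The proof of \eqref{E:main} takes for granted only the basic properties of lattice exponentials and the Carlitz module, the holomorphy of hyperderivatives, and the modularity and expansion~\eqref{E:Eis} of Eisenstein series.

\section{Functions and Taylor expansions} \label{S:functions}

We keep the notation of~\cite{PZ17}.  Thus $q$ is a power of a prime $p$, $A = \FF_q[\theta]$, $K = \FF_q(\theta)$, and $A_+$ is the set of monic polynomials.  We write $K_\infty$ for the completion of $K$ at infinity, $\C$ for a completed algebraic closure of $K_\infty$, and $\Omega = \C \setminus K_\infty$.

Put $D_0 = L_0 = 1$, and for $i \geqslant 1$ put
\[
  [i] = \theta^{q^i} - \theta, \qquad D_i = [i] D_{i-1}^q, \qquad L_i = -[i] L_{i-1}.
\]
If $r = \sum r_i q^i$ is written in base $q$, then $\Pi_r = \prod D_i^{r_i}$.  The Carlitz exponential and logarithm are the mutually inverse power series
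\[
  e_C(z) = \sum_{i=0}^\infty \frac{z^{q^i}}{D_i}, \qquad
  \log_C(y) = \sum_{i=0}^\infty \frac{y^{q^i}}{L_i}.
\]
The first is entire, and it is the exponential function of a lattice $\Lambda_C = A\tpi$ (see~\cite[Ch.~3]{Goss96}).

For $z \in \Omega$ and $a \in A_+$, let $u(z) = 1/e_C(\tpi z)$ and $u_a(z) = u(az)$.  A holomorphic (that is, rigid analytic) function $f$ on $\Omega$ has a \emph{$u$-expansion} if it equals a convergent series $\sum_{n \geqslant 0} c_n u(z)^n$ whenever the distance from $z$ to $K_\infty$ is large.  We then identify $f$ with this series.  For example, $u_a \in u^{q^{\deg a}} \power{A}{u}$ by~\cite[(6.2)]{Gekeler88}.

The hyperderivatives of a holomorphic function $f$ are its Taylor coefficients: $f(z+x) = \sum_{r \geqslant 0} (\pd_z^r f)(z)\, x^r$ for small $x$.  They are again holomorphic~\cite[\S 2]{US98}.  We set $\Theta^r = (-\tpi)^{-r} \pd_z^r$ and collect these operators in the series
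\begin{equation} \label{E:T}
  T(f) := \sum_{r=0}^\infty \Theta^r(f)\, x^r = f(z - x/\tpi).
\end{equation}
The map $T$ is a ring homomorphism, which is the product rule for $\Theta^r$.

\section{Goss polynomials and translation} \label{S:Goss}

Let $\Lambda \subseteq \C$ be an $\FF_q$-lattice, that is, an $\FF_q$-subspace with finitely many points in each ball.  Its exponential $e_\Lambda(z) = z \prod_{0 \neq \lambda \in \Lambda} (1 - z/\lambda)$ is additive, and
\[
  t = t(z) := \frac{1}{e_\Lambda(z)} = \sum_{\lambda \in \Lambda} \frac{1}{z-\lambda}.
\]
Additivity can be restated as
\begin{equation} \label{E:add}
  t(z-x) = \frac{t}{1 - t\, e_\Lambda(x)}.
\end{equation}
Define $\beta_{r,j}$ by $e_\Lambda(x)^j = \sum_{r} \beta_{r,j} x^r$, so that $\beta_{r,j} = 0$ for $j > r$.  The coefficient of $x^r$ in \eqref{E:add} is
\begin{equation} \label{E:Goss}
  \sum_{\lambda \in \Lambda} \frac{1}{(z-\lambda)^{r+1}} = \sum_{j=0}^r \beta_{r,j}\, t^{j+1} =: G_{r+1,\Lambda}(t).
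\end{equation}
These are the Goss polynomials of $\Lambda$, and \eqref{E:add} is their familiar generating series~\cite[\S 3]{Gekeler88}.  Its powers give the following formulas, in which $\pd_t^j(t^n) = \binom{n}{j} t^{n-j}$.  Only the first equality in (a) is needed later (cf.~\cite[Lem.~3.5]{BP08}).

\begin{thm}[{Papanikolas--Zeng~\cite[Thm.~3.4]{PZ17}}] \label{T:Gossdiffs}
Let $r \geqslant 0$.  For $n \geqslant 0$ in \textup{(a)}, and $n \geqslant 1$ in \textup{(b)} and \textup{(c)},
\begin{gather*}
  (-1)^r \pd_z^r(t^n) = \sum_{j=0}^r \binom{n+j-1}{j} \beta_{r,j}\, t^{n+j}
   = \sum_{j=0}^r \beta_{r,j}\, t^{j+1} \pd_t^j (t^{n+j-1}), \tag{a} \\
  (-1)^r \pd_z^r(t^n) = t^n\, \pd_t^{n-1} \bigl( t^{n-2} G_{r+1,\Lambda}(t) \bigr), \tag{b} \\
  \binom{n+r-1}{r} G_{n+r,\Lambda}(t) = \sum_{j=0}^r \beta_{r,j}\, t^{j+1} \pd_t^j \bigl( t^{j-1} G_{n,\Lambda}(t) \bigr). \tag{c}
\end{gather*}
\end{thm}

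\begin{proof}
The $n$-th power of \eqref{E:add} is $\sum_{j \geqslant 0} \binom{n+j-1}{j} t^{n+j} e_\Lambda(x)^j$, and its coefficient of $x^r$ gives~(a).  Part (b) is the same formula, as $\binom{n+j-1}{j} = \binom{n+j-1}{n-1}$.  By (a) and linearity, the right side of (c) is $(-1)^r \pd_z^r \sum_\lambda (z-\lambda)^{-n}$, which equals $\binom{n+r-1}{r} \sum_\lambda (z-\lambda)^{-n-r}$.
\end{proof}

From now on $\Lambda = \Lambda_C$, and we write $G_k = G_{k,\Lambda_C}$.  We need two facts about denominators.

\begin{lem}[{cf.~\cite[Lem.~7.3]{PZ17}}] \label{L:denom}
If $0 \leqslant j \leqslant i \leqslant r$, then $\Pi_r \beta_{i,j} \in A$.
\end{lem}

\begin{proof}
By definition $\beta_{i,j}$ is a sum of terms $1/(D_{\ell_1} \cdots D_{\ell_j})$ with $q^{\ell_1} + \cdots + q^{\ell_j} = i$.  In such a denominator insert $r-i$ factors $D_0 = 1$, so that the sum of the $q^{\ell}$ becomes~$r$.  As long as some $D_\ell$ occurs at least $q$ times, replace $D_\ell^q$ by its multiple $D_{\ell+1}$.  This keeps the sum equal to $r$ and reduces the number of factors, so the process ends at $\Pi_r$.
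\end{proof}

\begin{lem}[{Carlitz, Gekeler; see~\cite[\S\S 2--4]{Gekeler88}}] \label{L:special}
For $Q = q^n$ with $n \geqslant 1$,
\[
  G_{Q-1}(t) = \sum_{i=0}^{n-1} \frac{t^{Q-q^i}}{L_i}, \qquad
  \sum_{0 \neq \lambda \in \Lambda_C} \lambda^{1-Q} = -\frac{1}{L_n}.
\]
\end{lem}

\begin{proof}
We expand \eqref{E:Goss} at $z=0$ in the local parameter $y = e_C(z) = 1/t$.  Raising $z^{-1} = y^{-1} + O(1)$ to the $Q$-th power gives $z^{-Q} = y^{-Q} + O(1)$, and multiplying by $z = \log_C(y)$ gives $z^{1-Q} = y^{-Q} \log_C(y) + O(y)$.  Hence
\[
  G_{Q-1}(1/y) = \sum_{i=0}^{n} \frac{y^{q^i-Q}}{L_i} + \sum_{0 \neq \lambda \in \Lambda_C} \lambda^{1-Q} + O(y).
\]
The left side is a polynomial in $1/y$ without constant term.  Comparing polar parts and constant terms yields the two identities.
\end{proof}

\section{Theta operators and Eisenstein series} \label{S:Theta}

Suppose that $f$ has the $u$-expansion $\sum c_n u^n$.  By \eqref{E:add},
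\[
  T(f) = \sum_{n=0}^\infty c_n \biggl( \frac{u}{1 - u\, e_C(x)} \biggr)^n.
\]
For fixed $z$ far from $K_\infty$ this converges uniformly for small $x$, since then $|1 - u\, e_C(x)|_\infty = 1$.  We may therefore take coefficients of $x^r$ term by term, and Theorem~\ref{T:Gossdiffs}(a) gives
\begin{equation} \label{E:Thetaf}
  \Theta^r(f) = \sum_{j=0}^r \beta_{r,j} \sum_{n=0}^\infty \binom{n+j-1}{j} c_n u^{n+j}.
\end{equation}
The inner sums converge wherever $\sum c_n u^n$ does.  So $\Theta^r(f)$ has a $u$-expansion, and its coefficients lie in $K$ if those of $f$ do.

The space $M_k^m$ of Drinfeld modular forms of weight $k \geqslant 0$ and type $m \in \ZZ/(q-1)\ZZ$ consists of the holomorphic functions $f$ on $\Omega$ that have a $u$-expansion and satisfy
\[
  f(\gamma z) = (\det \gamma)^{-m} (cz+d)^k f(z), \qquad
  \gamma = \left( \begin{smallmatrix} a & b \\ c & d \end{smallmatrix} \right) \in \GL_2(A).
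\]
For a subring $R \subseteq \C$ we put $M_k^m(R) = M_k^m \cap \power{R}{u}$.

Classically, Bol's identity says that the $r$-th derivative preserves modularity in weight $1-r$.  In characteristic $p$ a congruence on the weight is enough.

\begin{lem}[{cf.~Bosser--Pellarin~\cite[Lem.~3.4]{BP08}}] \label{L:Bol}
Let $Q$ be a power of $p$, and let $0 \leqslant r < Q$.  If $f \in M_w^m$ and $w \equiv 1-r \pmod{Q}$, then $\Theta^r(f) \in M_{w+2r}^{m+r}$.
\end{lem}

\begin{proof}
By \eqref{E:Thetaf}, only the transformation law needs proof.  Fix $\gamma$ and $z$, and put $\delta = \det \gamma$, $J = cz+d$, and $Y = 1 + cx/J$.  Then $c(z+x)+d = JY$ and $\gamma(z+x) = \gamma z + \delta x/(J^2 Y)$, so in $\power{\C}{x}$ we have
\begin{align*}
  f(z+x) &= \delta^m (JY)^{-w} f\bigl( \gamma(z+x) \bigr) \\
  &= \sum_{i=0}^\infty \delta^{m+i} J^{-w-2i}\, (\pd_z^i f)(\gamma z) \cdot x^i\, Y^{-w-i}.
\end{align*}
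Since $Y^Q \equiv 1 \pmod{x^Q}$ and $r < Q$, we can replace $x^i Y^{-w-i}$ by $x^i Y^{r-1-i}$ without changing the coefficient of $x^r$.  For $i<r$ this is a polynomial in $x$ of degree less than $r$, and for $i>r$ it is divisible by $x^{r+1}$.  Thus only $i=r$ contributes, and
\[
  (\pd_z^r f)(z) = \delta^{m+r} J^{-w-2r}\, (\pd_z^r f)(\gamma z). \qedhere
\]
\end{proof}

For a positive multiple $k$ of $q-1$, the Eisenstein series $E_k$ is the sum of $(\tpi(az+b))^{-k}$ over all $(a,b) \neq (0,0)$ in $A^2$.  It lies in $M_k^0$, and summing first over $b$ gives its $u$-expansion (Goss~\cite{Goss80}, Gekeler~\cite[(6.3)]{Gekeler88}),
\begin{equation} \label{E:Eis}
  E_k = \sum_{0 \neq \lambda \in \Lambda_C} \lambda^{-k} - \sum_{a \in A_+} G_k(u_a).
\end{equation}
For $n \geqslant 1$ we set $g_n := -L_n E_{q^n-1} \in M_{q^n-1}^0$.

\begin{lem}[{cf.~\cite[\S 6]{Gekeler88}, \cite[\S 2.1]{BP09}, \cite[\S 1]{Pellarin11}}] \label{L:gn}
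Let $Q = q^n$ with $n \geqslant 1$.
\begin{enumerate}
\item[(a)] $g_n \in 1 + [n] \power{A}{u}$.
\item[(b)] $\Theta^j(g_n^\kappa) \in L_n \power{A}{u}$ for all integers $\kappa \geqslant 0$ and $1 \leqslant j < Q$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{E:Eis} and Lemma~\ref{L:special},
\[
  g_n = 1 + L_n \sum_{a \in A_+} G_{Q-1}(u_a)
  = 1 + \sum_{i=0}^{n-1} \frac{L_n}{L_i} \sum_{a \in A_+} u_a^{Q-q^i}.
\]
Each $L_n/L_i$ here is a multiple of $[n]$, which proves (a).

The translation in \eqref{E:T} takes $\omega = \tpi(az+b)$ to $\omega - ax$, and
\[
  (\omega - ax)^{1-Q} = \frac{\omega - ax}{\omega^Q - a^Q x^Q} \equiv \omega^{1-Q} - ax\, \omega^{-Q} \pmod{x^Q}.
\]
Summing over $b \in A$ gives $T(G_{Q-1}(u_a)) \equiv G_{Q-1}(u_a) - ax\, u_a^Q$.  The operators~\eqref{E:Thetaf} are $u$-adically continuous, so we can also sum over $a \in A_+$ to obtain
\[
  T(g_n) \equiv g_n - L_n\, x \sum_{a \in A_+} a\, u_a^Q \pmod{x^Q}.
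\]
Raising this congruence to the power $\kappa$ proves (b).
\end{proof}

\section{Theta operators and $v$-adic limits} \label{S:vadic}

Let $v$ be the place of $K$ given by an irreducible $\wp \in A_+$ of degree $d$.  We write $A_v$ for the completion of $A$ at $v$, and we normalize $\ord_v(\wp) = 1$.  On $K \otimes_A \power{A_v}{u}$ we use the valuation $\ord_v(\sum c_n u^n) = \inf_n \ord_v(c_n)$ and its topology.  Weights are taken in
\[
  \bbS = \ZZ/(q^d-1)\ZZ \times \ZZ_p,
\]
in which $\ZZ$ is embedded diagonally.

\begin{defn}[{Goss~\cite[Def.~5]{Goss14}}]
For $s \in \bbS$, the space $\cM_s^m$ consists of all limits in $K \otimes_A \power{A_v}{u}$ of sequences $f_i \in M_{k_i}^m(K)$ with $k_i \to s$ in $\bbS$.  We put $\cM_s^m(A_v) = \cM_s^m \cap \power{A_v}{u}$.
\end{defn}

As in~\cite{PZ17}, the operator $\Theta^r$ is defined on $K \otimes_A \power{A_v}{u}$ by the formula~\eqref{E:Thetaf}.  Lemma~\ref{L:denom} shows that
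\begin{equation} \label{E:bound}
  \ord_v \bigl( \Theta^i(f) \bigr) \geqslant \ord_v(f) - \ord_v(\Pi_r), \qquad 0 \leqslant i \leqslant r.
\end{equation}
In particular $\Theta^r$ is continuous.  We can now state the main theorem.

\begin{thm}[{Papanikolas--Zeng~\cite[Thms.~6.1, 7.4]{PZ17}}] \label{T:main}
For all $s \in \bbS$, $m \in \ZZ/(q-1)\ZZ$, and $r \geqslant 0$,
\[
  \Theta^r(\cM_s^m) \subseteq \cM_{s+2r}^{m+r}, \qquad
  \Pi_r \Theta^r \bigl( \cM_s^m(A_v) \bigr) \subseteq \cM_{s+2r}^{m+r}(A_v).
\]
\end{thm}

We first approximate the hyperderivatives of a single modular form.

\begin{prop} \label{P:approx}
Let $r \geqslant 1$, and let $f \in M_k^m(K)$ lie in $K \otimes_A \power{A_v}{u}$.  Let $n$ be a multiple of $d$ with $Q := q^n > k+r$, and set
\[
  \kappa := k+r-1, \qquad F_n(f) := g_n^{Q-\kappa}\, \Theta^r(g_n^{\kappa} f).
\]
Then $F_n(f) \in M_{k+2r+Q(Q-1)}^{m+r}(K)$, and
\[
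  \ord_v \bigl( F_n(f) - \Theta^r(f) \bigr) \geqslant \frac{n}{d} + \ord_v(f) - \ord_v(\Pi_r).
\]
\end{prop}

\begin{proof}
The form $g_n^\kappa f$ has weight $k + \kappa(Q-1) = 1 - r + \kappa Q$.  By Lemma~\ref{L:Bol}, $\Theta^r(g_n^\kappa f)$ is modular of weight $k + 2r + \kappa(Q-1)$ and type $m+r$, and by \eqref{E:Thetaf} its coefficients lie in $K$.  Multiplying by $g_n^{Q-\kappa}$ gives the first claim.

By the product rule,
\[
  F_n(f) - \Theta^r(f) = (g_n - 1)^Q\, \Theta^r(f) + g_n^{Q-\kappa} \sum_{j=1}^r \Theta^j(g_n^\kappa)\, \Theta^{r-j}(f).
\]
Since $\wp$ divides each of $[d], [2d], \dots, [n]$, we see that $\wp^{n/d}$ divides both $[n]^Q$ and $L_n$.  By Lemma~\ref{L:gn} it therefore divides $(g_n-1)^Q$ and each $\Theta^j(g_n^\kappa)$ in $\power{A}{u}$.  The second claim now follows from~\eqref{E:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume $r \geqslant 1$.  Let $f$ be the limit of $f_i \in M_{k_i}^m(K)$, with $k_i \to s$.  By Proposition~\ref{P:approx} we can choose multiples $n_i \geqslant i$ of $d$ for which
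\[
  \ord_v \bigl( F_{n_i}(f_i) - \Theta^r(f_i) \bigr) \geqslant i.
\]
As $\Theta^r$ is continuous, the modular forms $F_{n_i}(f_i)$ converge to $\Theta^r(f)$.  They have type $m+r$ and weights $k_i + 2r + q^{n_i}(q^{n_i}-1)$.  These weights tend to $s+2r$ in $\bbS$, because $q^d-1$ divides $q^{n_i}-1$ and $q^{n_i} \to 0$ in $\ZZ_p$.  This proves the first inclusion, and the second follows from it and~\eqref{E:bound}.
\end{proof}

\begin{rem}
The formula for $F_n(f)$ does not involve $v$.  Thus for $f \in M_k^m(A)$, the single sequence of modular forms $F_{N!}(f)$, $N \gg 0$, converges to $\Theta^r(f)$ at every finite place.
\end{rem}

The false Eisenstein series $E = \sum_{a \in A_+} a u_a \in \power{A}{u}$ has played no part so far.  To treat it we use one more fact, due to Gekeler~\cite[(8.5)]{Gekeler88}: if $f \in M_k^m$, then $\Theta^1(f) - kEf \in M_{k+2}^{m+1}$.

\begin{cor}[{Papanikolas--Zeng~\cite[Thm.~6.5]{PZ17}}] \label{C:E}
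We have $E \in \cM_2^1(A_v)$.
\end{cor}

\begin{proof}
Let $n$ be a positive multiple of $d$, and let $Q = q^n$.  The weight of $g_n$ is $-1$ modulo $p$, so
\[
  g_n^{Q-1} \bigl( \Theta^1(g_n) + E g_n \bigr) \in M_{2+Q(Q-1)}^1(A).
\]
By Lemma~\ref{L:gn} this form is congruent to $E$ modulo $\wp^{n/d}$.  Now let $n \to \infty$.
\end{proof}

\end{document}
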